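# Three-State Asynchronous Universality with Write-Once Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baburin, Cook, Grötschla, Plesner and Wattenhofer showed that an asynchronous cellular automaton with 3 states and the von Neumann neighborhood can be universal under adversarial updating. We give a short, self-contained proof of their theorem. Our states are 0, 1 and a blank. A blank cell waits for its west and south neighbors and then takes their XOR, or their OR if its north neighbor is 1. Since no cell changes twice, independence of the schedule follows from one induction. Three kinds of $4\times4$ blocks then suffice to run a Turing machine.

## 1 Introduction

A cellular automaton can perform arbitrary computations even when its cells have very few states. Most constructions of this kind depend on a global clock, which makes signals meet at the intended moment. An asynchronous cellular automaton (ACA) has no such clock. An adversary decides which cells are updated, and the result must be correct regardless.

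Nakamura [9] showed that the clock can be replaced by additional states, which raises the question of how few states are needed. For the von Neumann neighborhood, Lee et al. obtained universality with 5 states [6] and later with 4 [7]. Schneider and Worsch [10] reached 3 states for the larger Moore neighborhood. Baburin et al. [1] finally achieved 3 states for the von Neumann neighborhood, and this is the result of their paper that we reprove.

Their proof derives wires from flip automata networks and implements four delay-insensitive gates, two of which must never receive simultaneous signals. It combines 22 of these gates into a dual-rail NAND, and then invokes general results on planar circuits and circuit universality. Much of this work arises because a wire distinguishes only "signal" from "no signal". We use the three states to mean "zero", "one" and "not yet known". A single cell can then wait for its inputs and compute their XOR, so one rail suffices and wires can cross without restrictions.

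**Our contributions.** We prove the theorem under the definition of universality given in [1]. The only facts we assume are that universal Turing machines exist and that OR and NOR gates compute every Boolean function.

- In Section 3 we define the automaton and show that the schedule does not affect what it writes.
- In Section 4 we show that a row of $4\times4$ blocks executes one Boolean instruction on an array of registers.
- In Section 5 we run a Turing machine by repeating a fixed list of instructions, and we supply the encoder, halting pattern and decoder.

Several ingredients are known. Golze [5] removed the clock by laying out time along an extra dimension, and periodic circuitry in the initial configuration goes back to Banks [2]. Crossing two wires with three XOR gates is classical, see McColl [8]. Our rows follow the familiar layout of a programmable logic array. Write-once automata are studied by Becker et al. [3] as 1-change freezing automata. The closest construction is that of Cook, Stérin and Woods [4], in which tiles attach along prefabricated walls once two inputs are present, and wires also cross by XOR. It uses four tile types in addition to empty sites and labeled walls. What we add is a rule and a layout in which the walls, the data and the choice of gate all share the same two states.

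## 2 Background

We work on $\mathbb Z^2$, with the first coordinate increasing to the east and the second to the north. A *von Neumann ACA* has a finite state set $S$ and a local rule that reads a cell and its four adjacent cells. An *update schedule* is a sequence $\zeta(0),\zeta(1),\ldots$ of subsets of $\mathbb Z^2$ in which every cell occurs infinitely often. The configuration $c_{t+1}$ is obtained from $c_t$ by applying the rule simultaneously to the cells of $\zeta(t)$. The *update history* records the state $h_j(v)$ of cell $v$ after its $j$-th change, with $h_0=c_0$. It is undefined where no such change occurs.

As in [1], a configuration $c$ is *ultimately periodic* if there are positive integers $K,P,Q$ such that $c(x+P,y)=c(x,y)$ whenever $x>K$, and $c(x,y+Q)=c(x,y)$ whenever $y>K$.

**Definition 1 (Asynchronous Universality [1]).** An ACA is *universal* if, for some universal partial computable function $U$ on binary words, there are an ultimately periodic configuration $c^\infty$, a total computable encoder $e$, a total computable decoder $d$, and a pattern $p$ on a finite subset of $\mathbb N\times\mathbb Z^2$, such that the following hold for every word $w$ and every schedule.

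1. The program $e(w)$ describes an initial configuration $c_0$ that differs from $c^\infty$ in finitely many cells.
2. If $U(w)$ is defined, then $p$ appears somewhere in the update history, and $d(\lceil c_t\rceil)=U(w)$ at the first time $t$ by which it has appeared.
3. If $U(w)$ is undefined, then $p$ never appears.

Here $\lceil c_t\rceil$ is a program describing $c_t$. We take the natural one, which lists $e(w)$ and the $t$ update steps, and therefore has length at least $t$. This convention serves only to cut off a search, so that $d$ is total. Without the cutoff, our decoder recovers $U(w)$ from any program or oracle for $c_t$.

## 3 A Write-Once Automaton

**Definition 2 (The Automaton $\mathbb W$).** The states of $\mathbb W$ are the *bits* $0,1$ and the *blank* $\square$. A blank cell whose west and south neighbors hold bits $a$ and $b$ becomes

$$
\begin{cases}
a\vee b & \text{if its north neighbor is } 1,\\
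a\oplus b & \text{otherwise.}
\end{cases}
$$

In every other situation a cell keeps its state.

Let $c_0$ be a configuration whose blanks all lie in $\mathbb N^2$. Its *completion* $c^*$ agrees with $c_0$ on the nonblank cells. On the blank cells it is defined by induction on $x+y$:

$$
c^*(x,y)=
\begin{cases}
c^*(x-1,y)\vee c^*(x,y-1) & \text{if } c_0(x,y+1)=1,\\
c^*(x-1,y)\oplus c^*(x,y-1) & \text{otherwise.}
\end{cases}
$$

**Lemma 3 (Completion).** *Under every schedule, each blank cell $v$ of $c_0$ changes exactly once, and it changes to $c^*(v)$.*

*Proof.* Bits never change. By induction on $x+y$, the west and south neighbors of $v=(x,y)$ eventually hold their values in $c^*$, and they never hold any other bit. The cell $v$ is written at its first update after both are present. At that moment its north neighbor is still in its initial state: an initial bit never changes, and an initial blank cannot change before $v$ does. Hence $v$ receives $c^*(v)$. ∎

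We say that $v$ *waits for* $u$ if a nonempty path of north and east steps leads from $u$ to $v$, and all its cells after $u$ are blank in $c_0$. This relation is transitive, and it implies that $v$ is written only after $u$ holds a bit.

## 4 Simulating Register Programs

We use the following blocks, where $m\in\{0,1\}$. Coordinates within a block start from $(0,0)$ at the lower left.

$$
\mathsf{READ}_m=\begin{bmatrix}
0&\square&\square&m\\
\square&\square&\square&\square\\
0&0&\square&\square\\
0&0&\square&0
\end{bmatrix}
\quad
\mathsf{WRITE}_m=\begin{bmatrix}
0&0&\square&0\\
\square&\square&\square&0\\
0&0&m&0\\
0&0&0&0
\end{bmatrix}
\quad
\mathsf{HALT}=\begin{bmatrix}
1&1&1&0\\
\square&1&1&0\\
0&0&0&0\\
0&0&0&0
\end{bmatrix}
$$

From now on, $c_0$ consists of a tiling of $\mathbb N^2$ by these blocks, arbitrary bits at the cells $(4x+2,-1)$ for $x\ge0$, and zeros everywhere else.

The *inputs* of a block are the values of $c^*$ at its positions $(-1,2)$ and $(2,-1)$, which we call $a$ (west) and $b$ (south). Its *outputs* are the values at $(3,2)$ (east) and $(2,3)$ (north). These are inputs of the adjacent blocks.

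**Lemma 4 (Blocks).** *The completions of $\mathsf{READ}_m$, $\mathsf{WRITE}_m$ and $\mathsf{HALT}$ are, respectively,*

$$
\begin{bmatrix}
0&a&b&m\\
a&a&a\oplus b&a\vee(m\wedge b)\\
0&0&b&b\\
0&0&b&0
\end{bmatrix}
\quad
\begin{bmatrix}
0&0&a\oplus m&0\\
a&a&a\oplus m&0\\
0&0&m&0\\
0&0&0&0
\end{bmatrix}
\quad
\begin{bmatrix}
1&1&1&0\\
a&1&1&0\\
0&0&0&0\\
0&0&0&0
\end{bmatrix}.
$$

*Proof.* In the left column and bottom row of a block, only $(0,2)$ and $(2,0)$ can be blank, so $a$ and $b$ are the only operands taken from outside. No block has an initial 1 in its bottom row. Thus OR is used only at $(3,2)$ in $\mathsf{READ}_1$, where $(a\oplus b)\vee b=a\vee b$, and at $(0,2)$ in $\mathsf{HALT}$, where $a\vee0=a$. Every other blank receives the XOR of the entries to its left and below it, as displayed. ∎

We call the blank cell of a $\mathsf{HALT}$ block an *alarm*, and say that it *rings* when it changes to 1.

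**Lemma 5 (Halting Pattern).** *The configuration $c_t$ contains a rectangle of 1s of width 3 and height 2 if and only if some alarm has rung by time $t$.*

*Proof.* A ringing alarm completes such a rectangle. Conversely, any such rectangle in $c_t$ persists in $c^*$. There, three consecutive 1s in a row occur only in rows 2 and 3 of the blocks, so the rectangle occupies these two rows. It cannot occupy columns 1–3 of one block: in $\mathsf{READ}$ the values $a,b,a\oplus b$ are not all 1, and in the other blocks column 3 is zero. Hence it contains the cells $(0,3)$ and $(0,2)$ of some block. The first is 1 only in $\mathsf{HALT}$, and the second is then an alarm. ∎

We now regard column $x$ of the tiling as a one-bit *register* $r_x$, and put $r_x=0$ for $x<0$. A row of blocks receives the registers as its south inputs and returns them as its north outputs. The current value of $r_x$ is said to be *stored* in the north output cell of the latest $\mathsf{WRITE}$ or $\mathsf{HALT}$ block of its column, or at $(4x+2,-1)$ if there has been none.

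Fix a period $n$. An *instruction* has a target $j\in\{0,\ldots,n-1\}$, a set $J\subseteq\{1,\ldots,n-1\}$, and a type OR, NOR or TEST. Simultaneously for all $x\ge0$ with $x\equiv j\pmod n$, it computes

$$
a_x=\bigvee_{\delta\in J}r_{x-\delta}
$$

and sets $r_x$ to $a_x$, $\neg a_x$ or $1$, respectively. A TEST also rings an alarm in column $x$ exactly when $a_x=1$. All other registers are unchanged.

**Lemma 6 (Instructions).** *Every instruction is executed by a row of blocks with period $n$. The cell storing the new $r_x$, or the alarm in the case of a TEST, waits for the cells storing all registers $r_{x'}$ with $x'\geq 0$ and $x-n<x'<x$.*

*Proof.* In the columns congruent to $j$ modulo $n$, place $\mathsf{WRITE}_0$, $\mathsf{WRITE}_1$ or $\mathsf{HALT}$, according to the type. Place $\mathsf{READ}_1$ in the columns congruent to $j-\delta$ for $\delta\in J$, and $\mathsf{READ}_0$ elsewhere.

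By Lemma 4, the value traveling east is 0 at the left boundary and after each target column. Every $\mathsf{READ}$ block preserves its register, and $\mathsf{READ}_1$ also ORs it into the traveling value. The block in target column $x$ therefore has west input $a_x$ and acts as required.

For the last claim, follow the blanks north from the storing cell to position $(2,2)$ of the block in the present row, and then east into the target block. ∎

## 5 A Small Universal Asynchronous Automaton

**Theorem 7 (Three-State Universality).** *The 3-state von Neumann ACA $\mathbb W$ is universal.*

*Proof.* The idea is to give each tape square of a Turing machine a group of registers. Since instructions read only to their left, we let the simulated tape drift to the right.

**The machine.** Fix a universal function $U$ and a one-tape Turing machine $M$ computing it. It starts with its head on square 0 and its input on squares $0,\ldots,|w|-1$. We may assume that $M$ finishes by sweeping over its output. Starting on the empty square to the right of the output, it moves left at every step without altering the tape, and it halts on stepping off the empty square to the left of the output. Thus, if $M$ halts at time $T$ on square $q$, then

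$$
\text{square } q+\sigma \text{ at time } T-\sigma,\qquad \sigma=2,3,\ldots,|U(w)|+2, \tag{1}
$$

shows the successive letters of $U(w)$, followed by the empty symbol. We let the halted head disappear in the next step.

Encode the content of a square, including the state of the head if present, by $k$ bits. Choose the code so that an empty square without the head is $0^k$, and so that the last bit is 1 exactly when the halted head is present. The code $s_\tau(i)$ of square $i$ at time $\tau$ is determined by the three nearest squares one step earlier, as in Smith's simulation [11]. Hence there is a Boolean map $g$, independent of $w$, with

$$
s_{\tau+1}(i)=g\bigl(s_\tau(i-1),s_\tau(i),s_\tau(i+1)\bigr).
$$

**The program.** Take a circuit of OR and NOR gates computing $D=g(A,B,C)$. Number its nodes $0,\ldots,n-1$ so that the $k$-bit inputs $A,B,C$ come first, in this order, and each gate follows its arguments. By appending one-input OR gates, we may assume that $D$ consists of the last $k$ gates.

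Assign one copy of these nodes to each *group* of registers $r_{ni},\ldots,r_{ni+n-1}$, and denote its fields by $A_i,B_i,C_i,D_i$. An instruction with target $j$ can read the nodes numbered below $j$ in its own group and those numbered above $j$ in the preceding group. The following *round* is therefore a list of $n+1$ instructions, each acting on all groups $i\ge0$ at once.

1. Copy $D_{i-1}$ to $C_i$, bit by bit.
2. Copy $C_{i-1}$ to $B_i$.
3. Copy $B_{i-1}$ to $A_i$.
4. Evaluate the gates in order.
5. TEST the last bit of $D_{i-1}$, using target 0.

The 1 that step 5 leaves in $A_i$ is harmless, since the next round overwrites it before using it. Steps 1–3 produce $(A_i,B_i,C_i)=(D_{i-3},D_{i-2},D_{i-1})$, so a round replaces $D_i$ by $g(D_{i-3},D_{i-2},D_{i-1})$.

**The encoder.** Let $c^\infty$ be obtained by stacking the rows of Lemma 6 for infinitely many rounds, with all registers initially 0. It has periods $4n$ and $4(n+1)$ on $\mathbb N^2$ and is zero elsewhere, so it is ultimately periodic. The encoder sets $D_i=s_0(i)$ for $i\ge0$, which changes finitely many cells of row $-1$. This gives condition 1 of Definition 1.

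After $\tau$ rounds we have

$$
D_i=s_\tau(i-2\tau)\qquad\text{for all } i\in\mathbb Z. \tag{2}
$$

For $i<0$ both sides are $0^k$, because $M$ has not reached any square to the left of $-\tau$. For $i\ge0$ the equation follows by induction on $\tau$ from the effect of a round.

**Halting.** Let $p$ be the rectangle of Lemma 5, viewed in the history: it requires $h_1=1$ at the lower left cell and $h_0=1$ at the other five cells. A ringing alarm produces $p$, and any occurrence of $p$ is a rectangle of 1s in the current configuration. By Lemma 5, $p$ has appeared if and only if an alarm has rung.

If $U(w)$ is undefined, then by (2) no alarm ever rings, which gives condition 3. If $M$ halts at time $T$ on square $q$, then exactly one alarm has value 1 in $c^*$. It is the one that tests $D_I$ in round $T$, where $I=q+2T$ and hence $T\le I\le3T$. By Lemma 3 it rings under every schedule, say at time $t$.

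**The decoder.** Write $D_i^\tau$ for the cells storing $D_i$ after $\tau$ rounds. By Lemma 6, the ringing alarm waits for every cell of $D_I^T$. For $i,\tau\ge1$, each cell of $D_i^\tau$ waits for the cells storing $C_i$ in the same round, and through them for every cell of $D_{i-1}^{\tau-1}$. Consequently all of

$$
D_I^T,\ D_{I-1}^{T-1},\ \ldots,\ D_{I-T}^{0}
$$

already hold their final values in $c_t$. Since each of these fields is written strictly later than the next one in the list, we also have $T\le t$. By (2), $D_{I-\sigma}^{T-\sigma}$ holds $s_{T-\sigma}(q+\sigma)$.

The decoder searches for the alarm that has rung, whose position gives $T$ and $I$. It then outputs the tape symbols in $D_{I-\sigma}^{T-\sigma}$ for $\sigma=2,3,\ldots,T$, stopping before the first empty symbol. By (1), the result is $U(w)$.

To make the decoder total, let it search only the first $L$ rounds and the groups $0,\ldots,3L+1$, where $L$ is the length of the given description. If the search or the reading fails, it returns the empty word. For $\lceil c_t\rceil$ we have $L\ge t\ge T$, so the alarm is found. This gives condition 2. ∎

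**Remark 8.** The automaton of [1] is guaranteed to have schedule-independent histories only on configurations that encode valid circuits. The automaton $\mathbb W$ has them on every configuration. Indeed, a blank cell that waits for infinitely many cells lies at the end of arbitrarily long paths of blanks and is never written. For the remaining blanks, the proof of Lemma 3 applies, with induction on the number of cells waited for. Moreover, $\mathbb W$ never reads its east neighbor.

## References

[1] I. Baburin, M. Cook, F. Grötschla, A. Plesner, R. Wattenhofer. Universality frontier for asynchronous cellular automata. *MFCS 2025*, LIPIcs 345. arXiv:2502.05989.

[2] E. R. Banks. Universality in cellular automata. *11th Annual Symposium on Switching and Automata Theory*, 1970.

[3] F. Becker, D. Maldonado, N. Ollinger, G. Theyssier. Universality in freezing cellular automata. arXiv:1805.00059, 2018.

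[4] M. Cook, T. Stérin, D. Woods. Small tile sets that compute while solving mazes. *DNA 27*, 2021. arXiv:2106.12341.

[5] U. Golze. (A-)synchronous (non-)deterministic cell spaces simulating each other. *Journal of Computer and System Sciences* 17, 1978.

[6] J. Lee, S. Adachi, F. Peper, K. Morita. Embedding universal delay-insensitive circuits in asynchronous cellular spaces. *Fundamenta Informaticae* 58, 2003.

[7] J. Lee, S. Adachi, F. Peper, S. Mashiko. Delay-insensitive computation in asynchronous cellular automata. *Journal of Computer and System Sciences* 70, 2005.

[8] W. F. McColl. Planar crossovers. *IEEE Transactions on Computers* C-30, 1981.

[9] K. Nakamura. Asynchronous cellular automata and their computational ability. *Systems, Computers, Controls* 5, 1974.

[10] O. Schneider, T. Worsch. A 3-state asynchronous CA for the simulation of delay-insensitive circuits. *ACRI 2012*.

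[11] A. R. Smith III. Simple computation-universal cellular spaces. *Journal of the ACM* 18, 1971.
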